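# A short proof of low-regularity global well-posedness for the mass-critical NLS on tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schippa proved that the quintic NLS on the circle is globally well-posed in $H^s$, $s>1/3$, for small mass. He also proved that the cubic NLS on rectangular, possibly irrational, two-dimensional tori is globally well-posed for $s>3/5$, for arbitrary mass if defocusing and small mass if focusing. We prove both theorems by one short argument, which on the circle reaches every $s>0$. The energy flux is bounded pointwise by Taylor's formula, and the dispersive estimates come from counting lattice points. No decoupling, resonant decomposition or corrected energy is needed.

## 1. Introduction

We study
$$i\partial_tu+\Delta u=F(u):=\pm|u|^{q-2}u,\qquad u(0)=u_0,\qquad q=2+\frac4d,\tag{1}$$
on $\mathbb T^1=\mathbb R/2\pi\mathbb Z$ and on an arbitrary flat torus $\mathbb T^2=\mathbb R^2/\Gamma$. The sign $+$ is defocusing. Smooth solutions conserve $\|u\|_{L^2}$ and the energy
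$$E(u)=\int\tfrac12|\nabla u|^2\pm\tfrac1q|u|^q\,dx .$$

**Theorem.**

*(a) Let $d=1$ and $s_0>0$. There is $m_0=m_0(s_0)>0$ such that, for either sign and every $s\ge s_0$, equation (1) is globally well-posed in $H^s$ for data with $\|u_0\|_{L^2}\le m_0$.*

*(b) Let $d=2$ and $s>3/5$. The defocusing equation (1) is globally well-posed in $H^s$. The focusing equation is globally well-posed for data with $\|u_0\|_{L^2}\le m_0$, where $m_0>0$ depends only on the Gagliardo–Nirenberg constant of the torus.*

This contains both main results of Schippa [21, Theorems 1.1 and 1.2]. They are (a) for $s>1/3$, where $m_0(1/3)$ serves for the whole range, and (b) for rectangular tori.

### Previous results

On the circle, global results below $H^1$ are due to Bourgain [2], De Silva–Pavlović–Staffilani–Tzirakis [8] and Li–Wu–Xu [17]. The last of these reached $s>2/5$ in the defocusing case. For small mass, Schippa obtained $s>1/3$, and McConnell [18] obtained $s>131/624$ by counting lattice points in thin annuli. Dodson [9] treats large data for $s>1/3$.

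The best small-mass result is that of Skouloudis and Yu [23], who cover all $s>0$. They prove a lossless $L^6$ estimate on time intervals of length $(\log N)^{-C}$ by small-cap decoupling. They then apply the $I$-method in $Y^s$ spaces on rescaled tori, already without a resonant decomposition.

On the square two-dimensional torus, Herr and Kwak [13, 14] reach all $s>0$, using the Szemerédi–Trotter theorem and, for large data, an inverse Strichartz theorem. On irrational tori, Fan–Staffilani–Wang–Wilson [12] obtained $s>2/3$ from a bilinear estimate proved by decoupling. Schippa's $s>3/5$ combines that estimate with a corrected energy. I know of no later improvement or simplification for large data on irrational tori.

### What is new

The contribution is the proof. As in the $I$-method [6], we show that the energy of a smoothed solution changes slowly. There are three simplifications.

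1. **The flux is estimated pointwise.** We use an ordinary mollifier $P_N$ and follow $E(P_Nu)$ for all large $N$ simultaneously. Taylor's formula shows that $P_NF(u)-F(P_Nu)$ is quadratic in the increments of $u$. This idea comes from the work of Constantin, E and Titi [7] on Onsager's conjecture. It replaces all multilinear symbol estimates and case analysis of frequency interactions.
2. **The $L^6$ estimate needs only an upper bound for lattice points.** McConnell's count gives lossless time intervals of length about $N^{-131/208}$. A classical sieve bound gives length $N^{-\varepsilon}$ in a few lines, and this is enough.
3. **Two dimensions need just one more count.** A weighted version of the same counting argument replaces the decoupling-based bilinear estimate.

The a priori estimate uses only Lebesgue norms and no rescaling. Our $m_0$ in (a) depends on $s_0$, so we do not recover the uniformity as $s\to0$ obtained in [23].

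### Results we quote

**Local theory** ([1] for $d=1$; [3, §3] for $d=2$). Let $r>0$ if $d=1$, and $r>1/2$ if $d=2$. Then (1) is locally well-posed in $H^r$, with uniqueness in the usual auxiliary space. On bounded subsets of $H^r$, the existence time is bounded below and the solution map is Lipschitz. Any higher Sobolev regularity of the data persists as long as the $H^r$ solution exists.

**Lattice points.** Let $X\ge0$, $Y\ge1$, $\varepsilon>0$, and let $\Lambda\subset\mathbb R^2$ be a lattice. Then
$$\#\{(a,b)\in\mathbb Z^2:\ X\le a^2+ab+b^2\le X+Y\}\lesssim_\varepsilon Y+X^\varepsilon,\tag{2}$$
$$\#\{\ell\in\Lambda:\ X\le|\ell|^2\le X+Y\}\lesssim_\Lambda Y+X^{1/3}.\tag{3}$$
Bound (2) is a special case of Shiu's Brun–Titchmarsh theorem [22]. The appendix gives its short proof from textbook facts. Bound (3) follows from the classical asymptotic $\#\{\ell\in\Lambda:|\ell|^2\le X\}=c_\Lambda X+O(1+X^{1/3})$; see [16].

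**Gagliardo–Nirenberg.** For $2\le p<\infty$, and also for $p=\infty$ if $d=1$,
$$\|g\|_{L^p}\lesssim\|g\|_{L^2}^{1-\beta}\|g\|_{H^1}^{\beta},\qquad \beta=\frac d2-\frac dp.\tag{4}$$

### Notation

Fix $s$, and define $\theta,\kappa>0$, as follows.

| | $q$ | range of $s$ | $\theta$ | $\kappa$ |
|---|---|---|---|---|
| $d=1$ | $6$ | $0<s\le 2/3$ | $s/2$ | $s/2$ |
| $d=2$ | $4$ | $3/5<s\le2/3$ | $2-2s$ | $(5s-3)/2$ |

We shall prove global well-posedness in $H^r$ for every $r\ge s$, so the restriction $s\le2/3$ loses nothing.

The letters $N,M\ge1$ denote powers of two, and
$$K=N^{1-s}.$$
If $d=2$, then $N^\theta=K^2\ge N^{2/3}$ and $K^5\le N^2$.

For a compact time interval $J$, we write $\|\cdot\|_p$ for the norm of $L^p(J\times\mathbb T^d)$. Spatial norms are written $\|\cdot\|_{L^p}$. Implicit constants may depend on $s$ and on the torus.

## 2. Linear estimates

The counting method in the first lemma goes back to Bourgain [1]; see [18] for short times and [4] for irrational tori. Put
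$$\|f\|_*^2=\|f\|_{L^2}^2+K^{-2}\|\nabla f\|_{L^2}^2 .$$

**Lemma 1.** *Let $|J|\le N^{-\theta}$, and let $f,g$ have frequencies in $\{|k|\le N\}$. Then*
$$\|e^{it\Delta}f\|_q\lesssim\|f\|_{L^2}.\tag{5}$$
*If $d=2$, then also*
$$\|e^{it\Delta}f\cdot\Delta e^{it\Delta}g\|_2\lesssim NK^{1/2}\|f\|_*\|g\|_*.\tag{6}$$

*Proof.* Let $Y=N^\theta$ and $n=q/2$. Sort the tuples $\mathbf k=(k_1,\dots,k_n)$ of frequencies with $|k_j|\le N$ into the classes
$$\mathcal C=\Big\{\mathbf k:\ \sum k_j=\xi,\quad \nu Y\le\sum|k_j|^2<(\nu+1)Y\Big\},$$
indexed by a frequency $\xi$ and an integer $\nu$. For any coefficients $c_{\mathbf k}$,
$$\Big\|\sum_{\mathbf k}c_{\mathbf k}\prod_{j=1}^ne^{i(k_j\cdot x-|k_j|^2t)}\Big\|_2^2\lesssim\frac1Y\sum_{\mathcal C}\Big(\sum_{\mathbf k\in\mathcal C}|c_{\mathbf k}|\Big)^2.\tag{7}$$
To see this, majorize $1_J$ by $\psi(Y(t-t_0))$, where $t_0\in J$ and $\psi\ge0$ is a fixed integrable function with Fourier support in $[-1,1]$. Expand the square. Two tuples interact only if they have the same $\xi$ and $|\nu-\nu'|\le1$, and then the integral is $O(1/Y)$.

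*Proof of (5).* Take $c_{\mathbf k}=\prod\hat f(k_j)$ in (7). By Cauchy–Schwarz it suffices to show that $\#\mathcal C\lesssim Y$.

If $d=1$, a tuple in $\mathcal C$ is determined by $a=k_1-k_2$ and $b=k_2-k_3$, and
$$2(a^2+ab+b^2)=3\sum k_j^2-\xi^2.$$
Apply (2) with $\varepsilon=\theta/2$ and $X\lesssim N^2$.

If $d=2$, a tuple in $\mathcal C$ is determined by $\ell=k_1-k_2$, and
$$|\ell|^2=2\sum|k_j|^2-|\xi|^2.$$
Apply (3) to the frequency lattice, using $X\lesssim N^2$ and $Y\ge N^{2/3}$.

*Proof of (6).* Now $Y=K^2$. Take $c_{\mathbf k}=|k_2|^2\hat f(k_1)\hat g(k_2)$ in (7), and apply Cauchy–Schwarz with the weight $(1+|k_1|^2/K^2)(1+|k_2|^2/K^2)$. This gives
$$\|e^{it\Delta}f\cdot\Delta e^{it\Delta}g\|_2^2\lesssim K^2\Big(\sup_{\mathcal C}\Sigma_{\mathcal C}\Big)\|f\|_*^2\|g\|_*^2,\qquad \Sigma_{\mathcal C}=\sum_{\mathbf k\in\mathcal C}\frac{|k_2|^2}{K^2+|k_1|^2}.$$
We must show that $\Sigma_{\mathcal C}\lesssim N^2/K$. On a given class, $X\le|\ell|^2\le X+2K^2$ for some $X\ge0$.

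If $X\le K^4$, then $|k_2|\le|k_1|+2K^2$. Each of the $O(K^2)$ terms is therefore $O(K^2)$, and $\Sigma_{\mathcal C}\lesssim K^4\le N^2/K$.

If $X>K^4$, then $\sqrt X\le|\ell|\le\sqrt X+1$. Hence $k_1=(\xi+\ell)/2$ lies within distance $1$ of a fixed circle. A disc of radius $\lambda\ge1$ contains $O(\lambda)$ such lattice points, so
$$\Sigma_{\mathcal C}\lesssim N^2\sum_{j\ge0}\frac{2^jK}{(2^jK)^2}\lesssim\frac{N^2}K.\qquad\square$$

We pass to solutions with a forcing term by the bisection argument of Christ and Kiselev [5]. Put
$$\|g\|_S=\sup_{t\in J}\|g(t)\|_{L^2}+\|(i\partial_t+\Delta)g\|_{q'},\qquad q'=\frac q{q-1}<2.$$

**Lemma 2.** *Let $|J|\le N^{-\theta}$, and let $g$ be smooth on $J\times\mathbb T^d$ with spatial frequencies in $\{|k|\le N\}$. Then*
$$\|g\|_q\lesssim\|g\|_S.\tag{8}$$
*If $d=2$, then also*
$$\|g\,\Delta g\|_2\lesssim NK^{1/2}\big(\|g\|_S+K^{-1}\|\nabla g\|_S\big)^2.\tag{9}$$

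*Proof.* Let $G=(i\partial_t+\Delta)g$ and $h(t)=e^{-it\Delta}g(t)$, so that $ih'=e^{-it\Delta}G$. For an interval $I\subset J$ and $t,t'\in I$, the dual of (5) gives
$$\|h(t)-h(t')\|_{L^2}\lesssim\|G\|_{L^{q'}(I\times\mathbb T^d)}.$$

Choose nested partitions $\mathcal D_j$ of $J$, $j\ge0$, into $2^j$ intervals, each carrying the fraction $2^{-j}$ of $\iint|G|^{q'}$. Pick a point $t_I$ in each interval $I$. Set $f_J=h(t_J)$, and set $f_I=h(t_I)-h(t_{\hat I})$ when $I$ has parent $\hat I$. Then
$$g=\sum_{j\ge0}g_j,\qquad g_j=\sum_{I\in\mathcal D_j}1_I(t)\,e^{it\Delta}f_I .$$
Indeed, the series telescopes and converges in $L^\infty_tL^2_x$. It converges uniformly because only finitely many frequencies occur. Moreover,
$$\alpha_j:=\Big(\sum_{I\in\mathcal D_j}\|f_I\|_{L^2}^2\Big)^{1/2}\lesssim2^{j/2-j/q'}\|g\|_S,$$
which is summable in $j$. By (5), $\|g_j\|_q\lesssim\alpha_j$. This proves (8).

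For (9), apply the same construction to the vector-valued function $(g,K^{-1}\nabla g)$. Then $\alpha_j$ is formed with $\|f_I\|_*$, and $\sum\alpha_j\lesssim\|g\|_S+K^{-1}\|\nabla g\|_S$. Apply (6) on each $I\cap I'$ with $I\in\mathcal D_j$ and $I'\in\mathcal D_l$, and sum the squares. This gives $\|g_j\Delta g_l\|_2\lesssim NK^{1/2}\alpha_j\alpha_l$. Now sum over $j$ and $l$. $\square$

## 3. Mollification

Fix a real even Schwartz function $\phi$ on $\mathbb R^d$ with $0\le\hat\phi\le1$, such that $\hat\phi=1$ for $|\xi|\le1/2$ and $\hat\phi=0$ for $|\xi|\ge1$. For $u$ smooth on $J\times\mathbb T^d$, put
$$u_N=P_Nu=\int_{\mathbb R^d}\phi(y)\,u(\cdot-y/N)\,dy,\qquad b_N=\sum_{M\ge N}M^{-1}\|\nabla u_M\|_q .$$
We have $\|g(\cdot-y)-g\|_q\le|y|\,\|\nabla g\|_q$ and $u_{2M}-u_M=(P_{2M}-P_M)u_{4M}$. Therefore
$$\|u_{2M}-u_M\|_q\lesssim M^{-1}\|\nabla u_{4M}\|_q.\tag{10}$$
The same holds in $L^2$ at a fixed time.

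Write $v=u_N$ and $w_y=u(\cdot-y/N)-v$. Summing (10) gives the first bound below. The second follows from it and the translation inequality for $v$:
$$\|u-v\|_q\lesssim b_N,\qquad\|w_y\|_q\lesssim(1+|y|)\,b_N.\tag{11}$$

We need only two facts about the nonlinearity. First, since $\int\nabla\phi=0$,
$$\nabla P_NF(u)=N\int\nabla\phi(y)\,\big[F(v+w_y)-F(v)\big]\,dy .$$
The bracket is $O\big((|v|+|w_y|)^{q-2}|w_y|\big)$, and $\|v\|_q+\|w_y\|_q\lesssim\|u\|_q$. By Hölder's inequality and (11),
$$\|\nabla P_NF(u)\|_{q'}\lesssim N\|u\|_q^{q-2}\,b_N.\tag{12}$$

Second, since $\int\phi=1$ and $\int\phi(y)w_y\,dy=0$,
$$R:=P_NF(u)-F(v)=\int\phi(y)\,\big[F(v+w_y)-F(v)-F'(v)w_y\big]\,dy,$$
where $F'$ is the real-linear differential of $F$. Taylor's formula gives the pointwise bound
$$|R|\lesssim\int|\phi(y)|\,\big(|v|^{q-3}|w_y|^2+|w_y|^{q-1}\big)\,dy.\tag{13}$$

## 4. Almost conservation of energy

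In this section $u$ is a smooth solution of (1) on $J$ such that
$$\|u(t)\|_{L^2}\le m,\qquad\|\nabla u_M(t)\|_{L^2}\le AM^{1-s}\qquad(t\in J,\ M\ge N).\tag{14}$$

**Lemma 3.** *If $d=1$, assume that $m$ is sufficiently small in terms of $s$ alone. There are $c\in(0,1]$ and $N_1$, depending on $A$ and $m$, such that if (14) holds with $N\ge N_1$ and $|J|\le cN^{-\theta}$, then*
$$\|u\|_q\le1,\qquad b_N\lesssim AN^{-s}.$$

*Proof.* In this proof the implicit constants do not depend on $A$ or $m$.

For $M\ge N$, cut $J$ into $O((M/N)^\theta)$ intervals of length at most $M^{-\theta}$. On each, apply (8) at frequency $M$ to $\nabla u_M$. Sum in $\ell^q$, using $\ell^{q'}\subset\ell^q$ for the forcing term. (This subdivision is the device of [3, 15].) By (12) and (14),
$$M^{-1}\|\nabla u_M\|_q\lesssim(M/N)^{\theta/q}AM^{-s}+\|u\|_q^{q-2}\,b_M .$$

Let $\sigma=s-\theta/q$, which lies in $(0,1)$, and set
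$$D=\sup_{M\ge N}(M/N)^\sigma M^{-1}\|\nabla u_M\|_q .$$
This is finite because $u$ is smooth. Since $b_M\lesssim(M/N)^{-\sigma}D$, we obtain
$$D\lesssim AN^{-s}+\|u\|_q^{q-2}D.$$
Thus, for a sufficiently small $\eta\in(0,1)$ independent of $A$ and $m$,
$$\|u\|_q\le\eta\quad\Longrightarrow\quad b_N\lesssim D\lesssim AN^{-s}.\tag{15}$$

It remains to prove $\|u\|_q\le\eta$. Assume for the moment that this holds. We claim that $\|u_N\|_q\le\eta/4$.

- If $d=1$, then (8) gives $\|u_N\|_6\lesssim m+\eta^5$. Take $\eta$ small, and then $m$ small.
- If $d=2$, then (4) gives $\|u_N\|_4^4\lesssim|J|\,m^2(m^2+A^2K^2)\le c\,m^2(m^2+A^2)$. Take $c$ small.

By (11) and (15), $\|u\|_q\le\eta/4+CAN^{-s}\le\eta/2$ once $N_1$ is large. So $\|u\|_q\le\eta$ implies $\|u\|_q\le\eta/2$, and the same implication holds on every subinterval of $J$. Letting the subinterval grow continuously from a point gives $\|u\|_q\le\eta$ on $J$. $\square$

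**Lemma 4.** *Under the assumptions of Lemma 3,*
$$\int_J\Big|\frac d{dt}E(u_N)\Big|\,dt\lesssim_{A,m}N^{2-2s-\theta-\kappa}.$$

*Proof.* Constants may now depend on $A$ and $m$. Let $v=u_N$ and $W=-\Delta v+F(v)$. Then $i\partial_tv=W+R$, which gives the usual identity (see for example [6, 24])
$$\frac d{dt}E(v)=\operatorname{Re}\int\overline W\,\partial_tv\,dx=\operatorname{Im}\int\overline W R\,dx .$$
By (13), Hölder's inequality, (11) and Lemma 3,
$$\int_J\Big|\frac d{dt}E(v)\Big|\,dt\lesssim N^{-2s}\,\big\||v|^{q-3}W\big\|_{q/(q-2)}+N^{-(q-1)s}\,\|W\|_q.\tag{16}$$

We have
$$\|v\|_q\lesssim1,\qquad\|\Delta v\|_q\lesssim N^2b_N\lesssim NK,\qquad\|F(v)\|_q\lesssim K^2 .$$
The first two bounds follow from Lemma 3 and Bernstein's inequality. The third follows from (4) and $\|v(t)\|_{H^1}\lesssim K$:
$$\|F(v)\|_6\le\|v\|_\infty^4\|v\|_6\lesssim K^2\quad(d=1),$$
$$\|F(v)\|_4\le|J|^{1/4}\sup_t\|v(t)\|_{L^{12}}^3\lesssim K^{-1/2}K^{5/2}\quad(d=2).$$

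In particular $\|W\|_q\lesssim NK$. Since $q\ge4$, the last term of (16) is $O(N^{-3s}NK)=O(N^{-2s}K^2)$. Hence
$$\int_J\Big|\frac d{dt}E(v)\Big|\,dt\lesssim N^{-2s}\Big(\big\||v|^{q-3}\Delta v\big\|_{q/(q-2)}+K^2\Big).\tag{17}$$

If $d=1$, the norm in (17) is at most $\|v\|_6^3\|\Delta v\|_6\lesssim NK$, and $K^2\le NK$. The total is $O(N^{2-3s})$, as required.

If $d=2$, then (12), (14) and Lemma 3 give $\|v\|_S\lesssim1$ and $\|\nabla v\|_S\lesssim K+Nb_N\lesssim K$. By (9), the norm in (17) is $O(NK^{1/2})$, and $K^2\le NK^{1/2}$. The total is $O(N^{1-2s}K^{1/2})=O(N^{(3-5s)/2})$, as required. $\square$

## 5. Proof of the Theorem

By (4), $\|g\|_{L^q}^q\lesssim\|g\|_{L^2}^{q-2}\|g\|_{H^1}^2$. Hence, whenever $\|g\|_{L^2}\le m$,
$$E(g)\lesssim_m\|g\|_{H^1}^2,\qquad\|\nabla g\|_{L^2}^2\le4E(g)+m^2.\tag{18}$$
In the focusing case the second inequality requires $m$ to be small in terms of the constant in (4). Fix $m$ so that (18) holds and, if $d=1$, so that Lemma 3 applies. For the defocusing equation with $d=2$, every $m$ is allowed.

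**A priori bound.** Fix $L,T>0$. Let $u$ be a smooth solution on $[0,T']\subset[0,T]$ with $\|u_0\|_{L^2}\le m$ and $\|u_0\|_{H^s}\le L$. Conservation of mass gives $\|u_N(t)\|_{L^2}\le m$. Since $\|u_N(0)\|_{H^1}\lesssim LN^{1-s}$, we can choose $A=A(L,m)$ such that
$$4E(u_N(0))+m^2\le\tfrac18A^2N^{2-2s}\qquad\text{for all }N .$$
For $N_0\ge N_1$, to be chosen, put
$$B(t)=\sup_{N\ge N_0}N^{s-1}\|\nabla u_N(t)\|_{L^2}.$$
This is a seminorm of $u(t)$ dominated by the $H^s$ norm, so $B$ is continuous. By (18), $B(0)\le A/2$.

Suppose that $B\le A$ on $[0,t]$. Then (14) holds there for every $N\ge N_0$. For each such $N$, cut $[0,t]$ into $O(c^{-1}(1+T)N^\theta)$ intervals of length at most $cN^{-\theta}$, and apply Lemma 4 on each. With (18), this gives
$$B(t)^2\le\tfrac18A^2+C(A,m)\,(1+T)\,N_0^{-\kappa}.$$
Since $\kappa>0$, we can choose $N_0=N_0(L,m,T)$ so that the right side is at most $A^2/4$. By continuity, $B\le A$ on all of $[0,T']$.

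The $L^2$ version of (10) now gives $\|u_{2N}(t)-u_N(t)\|_{L^2}\lesssim AN^{-s}$ for $N\ge N_0$. Fix $s'<s$ in the range of the local theory. Summing over $N$, we obtain
$$\sup_{0\le t\le T'}\|u(t)\|_{H^{s'}}\lesssim mN_0^{s'}+A,\tag{19}$$
uniformly in $T'\le T$.

**Rough data.** Let $u_0\in H^r$ with $r\ge s$ and $\|u_0\|_{L^2}\le m$. The data $P_Mu_0$ are smooth, and their $L^2$ and $H^s$ norms are no larger than those of $u_0$. By (19) and the local theory, their solutions exist and are smooth on $[0,T]$, and are bounded there in $H^{s'}$ uniformly in $M$.

Finitely many applications of the local Lipschitz estimate show that these solutions converge in $C([0,T];H^{s'})$ to the solution with data $u_0$. By persistence of regularity, that solution lies in $C([0,T];H^r)$. Uniqueness and continuous dependence on $[0,T]$ follow by iterating the local theory in $H^r$. Finally, $T$ is arbitrary, and negative times follow from the symmetry $u(t)\mapsto\overline{u(-t)}$. $\square$

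## Appendix. Proof of (2)

This is the argument of Erdős [10] and Shiu [22] in our special case.

An integer $n\ge1$ has $6\rho(n)$ representations by the form $x^2+xy+y^2$, where $\rho$ is the following multiplicative function. Call $p$ a *block* if $p\not\equiv2\pmod 3$ is prime, and call $p^2$ a block if $p\equiv2\pmod3$ is prime. Then $\rho(n)=0$ unless $n=\prod p^{e_p}$ is a product of blocks, and in that case $\rho(n)=\prod_{p\equiv1\,(3)}(e_p+1)$.

We use three textbook facts [19, Chapters 2–4]:

- the divisor bound $\rho(n)\lesssim_\delta n^\delta$;
- Mertens' estimates $\sum_{p\le w}\rho(p)/p=\log\log w+O(1)$ and $\sum_{p\le w}(\log p)/p\lesssim\log w$;
- the sieve bound: an interval of length $y\ge w\ge2$ contains $O(y/\log w)$ integers with no prime factor $\le w$.

Counting all lattice points in an ellipse gives $\sum_{n\le y}\rho(n)\lesssim y$. This proves (2) when $X\lesssim Y$. Enlarging $Y$ if necessary, we may therefore assume that $\varepsilon<1$, $X$ is large, and $X^\varepsilon\le Y\le X$. We must show that
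$$\sum_{X\le n\le X+Y}\rho(n)\lesssim_\varepsilon Y.$$

Let $z=X^{\varepsilon/2}$. For $n$ in this range with $\rho(n)\ne0$, list its blocks with multiplicity, in increasing order of the underlying prime. Write $n=ab$, where $a$ is the longest initial product not exceeding $z$. Let $P$ be the least prime factor of $b$. Then $aP^2>z$, and every prime factor of $a$ is at most $P$.

Let $j\ge4$ be the least integer such that $P>w:=z^{1/j}$. Then $b$ has at most $Cj$ prime factors, counted with multiplicity, where $C=C(\varepsilon)$. Hence $\rho(n)\le2^{Cj}\rho(a)$. For fixed $a$, the integer $b$ lies in an interval of length $Y/a\ge z$. By the sieve bound, the $n$ with a given $j$ and $w\ge2$ contribute
$$\lesssim\frac{2^{Cj}\,Y}{\log w}\sum_a\frac{\rho(a)}a,\tag{20}$$
where $a$ runs over the values that occur for this $j$.

For $j=4$, this is $O(Y)$, because $\sum_{a\le z}\rho(a)/a\lesssim\log z$.

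For $j>4$, we have $P\le z^{1/(j-1)}$. So $a>z^{1/2}$, and all prime factors of $a$ are at most $w^2$. Put $\beta=(2C+2)/\log w$. If $\beta\le1/4$, then
$$\sum_a\frac{\rho(a)}a\le z^{-\beta/2}\prod_{p\le w^2}\sum_{i\ge0}\frac{\rho(p^i)}{p^{i(1-\beta)}}\lesssim e^{-(C+1)j}\exp\sum_{p\le w^2}\frac{\rho(p)\,p^\beta}{p}\lesssim e^{-(C+1)j}\log w .$$
The last step uses $p^\beta=1+O(\log p/\log w)$ and Mertens' estimates. Thus (20) is $O(e^{-j}Y)$, which is summable in $j$.

If $\beta>1/4$, then $w=O_\varepsilon(1)$. Over all such $j$, only $(\log z)^{O(1)}$ values of $a$ occur. Each divides $O(Yz^{-1/2})$ of the integers $n$, and $\rho(n)\lesssim z^{1/4}$. These $n$ also contribute $O(Y)$. $\square$
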